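\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\Bn}{\mathbf{B}^n}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\title{The radial weights for which the map $\frac{x}{|x|}$ minimizes the weighted energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We ask for which weights $f\geq 0$ the map $x/|x|$ minimizes $E_{p,f}=\int_{\Bn}f(r)|\nabla u|^p dx$ among the maps from $\Bn$ to $\Sp^{n-1}$ with the same boundary values. For $n\geq 9$ and $2\leq p\leq 2+\gamma n$, where $\gamma>0$ is a universal constant, we give a complete answer, with no monotonicity or regularity assumption on $f$: minimality is equivalent to a Hardy inequality in one variable. For $p=2$ the dimension $9$ is optimal. The equivalence also fails for $p<2$ and for $p/n$ close to $1$. We prove moreover that minimality is preserved when the weight is multiplied by a non-decreasing function. With the known unweighted case, this gives minimality for every non-decreasing weight and every real $p\in[1,n)$.
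\end{abstract}

\noindent\textbf{\small Key words}: minimizing map, weighted $p$-energy, null Lagrangian, Hardy inequality.

\section{Introduction and statement of results}

Let $n\geq2$ and $1\leq p<n$, and let $\mathcal A_p$ be the set of maps $u\in W^{1,p}(\Bn,\Sp^{n-1})$ with $u(x)=x$ on $\partial\Bn$. It contains $u_0(x)=x/|x|$. We set $r=|x|$ and
\[
E_{p,f}(u)=\int_{\Bn}f(r)|\nabla u|^p\,dx .
\]
By a \emph{weight} we mean any measurable $f:(0,1)\to[0,\infty)$ such that $E_{p,f}(u_0)<\infty$. Minimality always refers to the class $\mathcal A_p$.

For $f=1$ and $p=2$, the minimality of $u_0$ is due to J\"ager and Kaul \cite{JK} for $n\geq7$, to Brezis, Coron and Lieb \cite{BCL} for $n=3$, and to Lin \cite{L} for all $n\geq 3$. Integer exponents were treated by Coron and Gulliver \cite{CG} and by Avellaneda and Lin \cite{AL}, the range $n-1<p<n$ by Hardt, Lin and Wang \cite{HLW}, and the range $2\leq p\leq n-2\sqrt{n-1}$ by Wang \cite{W} and Hong \cite{Ho}. In a recent preprint, Li \cite[Theorem 1]{Li} proves that $u_0$ is the unique minimizer of $E_{p,1}$ for all $n\geq 2$ and $1<p<n$.

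The weighted problem was studied by Bourgoin \cite{B1}. He proved minimality for $p=1$ and $f$ differentiable and non-decreasing, and for integer $p\leq n-1$ and $f=r^\alpha$, $\alpha\geq0$. He also found negative powers for which it fails. He then obtained continuous non-decreasing weights for integer $p$ in \cite{B2}, and further powers in \cite{B3}.

Our aim is to replace such sufficient conditions by a necessary and sufficient one. Deforming $u_0$ by a conformal map on each sphere centred at the origin leads to the following stability condition:
\begin{equation}\tag{H}
\int_0^1 f(r)\,\varphi'(r)^2\,r^{n+1-p}\,dr\ \geq\ (n-1-p)\int_0^1 f(r)\,\varphi(r)^2\,r^{n-1-p}\,dr
\end{equation}
for every Lipschitz function $\varphi$ on $[0,1]$ with $\varphi(1)=0$. It is necessary for minimality for all $n$ and $p$ (Lemma \ref{nec}). Our main result is the converse.

\begin{theo}\label{main}
There is a universal constant $\gamma>0$ with the following property. Let $n\geq9$ and $2\leq p\leq2+\gamma n$, and let $f$ be any weight. Then $u_0$ minimizes $E_{p,f}$ if and only if {\rm(H)} holds. In that case every minimizer equals $u_0$ almost everywhere on $\{x: f(|x|)>0\}$.
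\end{theo}

Thus, for each real $p\geq2$, the weights for which $u_0$ is minimizing are determined in all large dimensions. They need not be monotone or continuous. For instance, by the classical Hardy inequality, (H) holds for every measurable $f$ with $\sup f/\inf f\leq (n-p)^2/(4(n-1-p))$.

The second result holds for all exponents. It extends the two minimality theorems of \cite{B1} to every real $p$ and every non-decreasing weight.

\begin{theo}\label{mono}
Let $n\geq2$ and $1\leq p<n$.

{\rm(i)} Suppose that $u_0$ minimizes $E_{p,f}$, that $g\geq0$ is non-decreasing and that $fg$ is a weight. Then $u_0$ minimizes $E_{p,fg}$.

{\rm(ii)} The map $u_0$ minimizes $E_{p,g}$ for every non-decreasing weight $g$. If $p>1$, every minimizer equals $u_0$ almost everywhere on $\{x: g(|x|)>0\}$.
\end{theo}

Both theorems are proved in Section 2. Li's theorem is used only for Theorem \ref{mono}(ii). The use of Hardy's inequality in this problem is classical (see \cite{Ho}), but the classical argument needs the constant $n-1$ in (H). To reach the constant $n-1-p$ we construct a null Lagrangian on the sphere, in the spirit of \cite{L}. Its coefficients solve the pendulum equation of \cite{JK} in dimension $n-1$.

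In Section 3 we show that restrictions on $n$ and $p$ are needed in Theorem \ref{main}.

\begin{theo}\label{neg}
There is a universal constant $\gamma'>0$ such that, in each of the following cases, some positive weight satisfies {\rm(H)} although $u_0$ does not minimize $E_{p,f}$:

{\rm(i)} $1\leq p<2$ and $n\geq2$;

{\rm(ii)} $p=2$ and $3\leq n\leq8$;

{\rm(iii)} $\min\{n-1,(1-\gamma')n\}\leq p<n$.
\end{theo}

\begin{coro}
Let $p=2$ and $n\geq3$. Condition {\rm(H)} characterizes the weights for which $u_0$ is a minimizer if and only if $n\geq9$.
\end{coro}

The constants $\gamma$ and $\gamma'$ given by the proofs are small, and we have not computed them. We do not decide whether (H) is sufficient for the exponents $p>2$ not covered by Theorems \ref{main} and \ref{neg}.

\section{Proof of Theorems \ref{main} and \ref{mono}}

We write
\[
m=n-1,\qquad M=n-2,\qquad c=n-1-p,\qquad r=e^{-t},\qquad w(t)=f(r)\,r^{n-p}.
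\]
Then $w\in L^1(0,\infty)$. From now on $x$ is a point of $\Sp^m$, $\nabla$ is the gradient on $\Sp^m$, $\av{\cdot}$ is the mean value over $\Sp^m$, and $\|g\|^2=\av{|g|^2}$. A dot denotes $d/dt$. A map of $\mathcal A_p$ is viewed as a function $u(t,x)$ with $u(0,x)=x$. We have
\begin{equation}\label{cyl}
\frac{E_{p,f}(u)-E_{p,f}(u_0)}{m^{p/2}|\Sp^m|}=\int_0^\infty w\,(\E-1)\,dt,\qquad
\E(t)=\Big\langle\Big(\frac{|u_t|^2+|\nabla u|^2}{m}\Big)^{p/2}\Big\rangle,
\end{equation}
and (H) becomes
\begin{equation}\label{hardy}
\int_0^\infty w\,\dot\varphi^2\,dt\geq c\int_0^\infty w\,\varphi^2\,dt,\qquad \varphi(0)=0 .
\end{equation}
If (H) holds, then \eqref{hardy} holds for every locally absolutely continuous $\varphi$ on $[0,\infty)$ vanishing at $0$. Indeed, replace $\dot\varphi$ by $0$ where $t>j$ or $|\dot\varphi|>j$, let $j\to\infty$, and use Fatou's lemma.

\begin{lem}\label{nec}
If $u_0$ minimizes $E_{p,f}$, then {\rm(H)} holds.
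\end{lem}

\begin{proof}
Use the coordinates $x=(\tanh y,\omega/\cosh y)$, with $y\in\mathbb R$ and $\omega\in\Sp^{m-1}$. The map $\Phi_\sigma:(y,\omega)\mapsto(y-\sigma,\omega)$ is conformal, with factor $(\cosh\sigma-x_1\sinh\sigma)^{-1}$. Since $\av{x_1^2}=1/n$,
\begin{equation}\label{G}
G(\sigma):=\av{(\cosh\sigma-x_1\sinh\sigma)^{-p}}=1-\frac{pc}{2n}\sigma^2+O(|\sigma|^3).
\end{equation}
Also $\|\partial_\sigma\Phi_\sigma\|^2=m/n$ at $\sigma=0$. For $u=\Phi_{\epsilon\varphi(t)}$, with $\varphi$ and $\dot\varphi$ bounded, we get
$\E=1+\frac{p}{2n}\epsilon^2(\dot\varphi^2-c\varphi^2)+O(|\epsilon|^3)$ uniformly in $t$. Insert this in \eqref{cyl} and let $\epsilon\to0$.
\end{proof}

We now construct the null Lagrangian. Let $n\geq4$. The vector field $(K,\,M\sin\theta\cos\theta-(M-1)K)$ in the $(\theta,K)$-plane has a saddle at the origin, with eigenvalues $1$ and $-M$. Its unstable manifold is locally the graph of a smooth odd function $K(\theta)=\theta+O(\theta^3)$, which satisfies
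\[
KK'+(M-1)K=M\sin\theta\cos\theta .
\]
For small $\theta\geq 0$ we define
\[
h=\Big(2\int_0^\theta K\Big)^{1/2},\qquad \rho=1-K',\qquad P=M\sin^2\theta-h^2+\rho^2 .
\]
The equation for $K$ and its integral give
\begin{equation}\label{rel}
hh'=K,\qquad M(\sin\theta\cos\theta-K)=-\rho K,\qquad K^2+(M-1)h^2=M\sin^2\theta .
\end{equation}
Hence $K=M\sin\theta\cos\theta/(M-\rho)$. Given this formula, the relation $K'=1-\rho$ is equivalent to
\begin{equation}\label{rho}
\sin\theta\cos\theta\,\rho'=F(\theta,\rho):=(M-\rho)\Big(2\sin^2\theta-\frac{\rho(M+1-\rho)}{M}\Big).
\end{equation}
In particular $\rho=\frac{2M}{M+3}\theta^2+O(\theta^4)$.

\begin{lem}\label{ode}
Let $n\geq9$. Then $K$ extends to a Lipschitz function on $[0,\pi]$, smooth away from $\pi/2$, with $K(\pi-\theta)=-K(\theta)$. With the convention $\rho(\pi/2)=0$, the relations \eqref{rel} hold on $[0,\pi]$, and
\begin{equation}\label{Pbound}
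h\geq\sin\theta,\qquad P(\theta)\leq(m-2)\Big(\theta^2-\frac{2}{75}(1-\cos\theta)^2\Big).
\end{equation}
\end{lem}

\begin{proof}
Here $M\geq7$. Put $\tau=1-\cos\theta$ and
\[
A=\frac{4M}{M+3},\qquad a_1=\frac4{M+3},\qquad a_2=\frac{M+3}2-A,\qquad \bar\rho=A\tau .
\]
We have $2a_1+a_2-3=\frac{(M-1)(M-7)}{2(M+3)}\geq0$ and $a_1<1/2$, so $a_2>2$. For $0<\theta\leq\pi/2$,
\begin{align*}
\sin\theta\cos\theta\,\bar\rho'-F(\theta,\bar\rho)
&=A\tau\big[(2-\tau)(1-\tau)-(1-a_1\tau)(2-a_2\tau)\big]\\
&=A\tau^2\big[(1-\tau)(2a_1+a_2-3)+\tau(1-a_1)(a_2-2)\big]>0 .
\end{align*}
So $\bar\rho$ is a strict supersolution of \eqref{rho}, and $0$ is a strict subsolution. Near the origin $\partial_\rho F<0$. Hence, for small $\theta$, the function $\rho-\bar\rho$ decreases wherever it is positive. It vanishes at $0$, so $0<\rho\leq\bar\rho$ for small $\theta>0$. By comparison, $\rho$ extends to $(0,\pi/2)$ with $0<\rho\leq\bar\rho\leq A<M$.

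The formula for $K$ now gives $K\geq\sin\theta\cos\theta$ on $[0,\pi/2]$ and $K(\pi/2)=0$, and $K'=1-\rho$ is bounded. After reflection we have \eqref{rel}, $h\geq\sin\theta$ and $0\leq\rho\leq A\tau$ on $[0,\pi]$. The quotient $A^2/(M-1)$ decreases with $M$ and equals $98/75$ for $M=7$. Therefore
\[
P\leq(M-1)\Big(\sin^2\theta+\frac{98}{75}\tau^2\Big).
\]
The power series of $\theta^2=4\arcsin^2\sqrt{\tau/2}$ gives $\theta^2\geq2\tau+\tau^2/3=\sin^2\theta+\frac43\tau^2$. This proves \eqref{Pbound}.
\end{proof}

For a map $u:\Sp^m\to\Sp^m$, let $\theta(x)\in[0,\pi]$ be the geodesic distance from $x$ to $u(x)$.

\begin{lem}\label{null}
Let $u\in W^{1,2}(\Sp^m,\Sp^m)$. Assume that $n\geq9$, or that $n\geq4$ and $\sup\theta$ is small. Then
\[
\|\nabla u\|^2\geq m-\av{P(\theta)} .
\]
\end{lem}

\begin{proof}
Where $0<\theta<\pi$, write $u=\cos\theta\,x+\sin\theta\,\xi$, with $\xi$ a unit tangent vector at $x$. Consider the tangent fields $Y=h(\theta)\xi$ and $Z=K(\theta)\xi$, extended by $0$. Each is the product of $u-(u\cdot x)x$ and a Lipschitz function of $u\cdot x$, so it belongs to $W^{1,2}$. Let $D$ be the covariant derivative on $\Sp^m$, and set
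\[
\mathcal N=2\dv Z+\frac1M\big((\dv Y)^2-\tr (DY)^2\big)-|Y|^2 .
\]
The Ricci curvature of $\Sp^m$ is $M$, so integration by parts gives $\av{\mathcal N}=0$.

Almost everywhere on $\{\sin\theta=0\}$ we have $|\nabla u|^2=m$ and $\mathcal N=P=0$. At the other points, choose an orthonormal tangent frame $e_0=\xi,e_1,\dots,e_M$. For $1\leq i,j\leq M$ write
\[
\nabla\theta=(\theta_0,\theta_\perp),\qquad D_{e_0}\xi\cdot e_j=b_j,\qquad D_{e_i}\xi\cdot e_j=\zeta\delta_{ij}+B_{ij},\qquad \tr B=0 .
\]
We use the chain rule, noting that $\nabla\theta=0$ almost everywhere on $\{\theta=\pi/2\}$. It gives
\begin{align*}
|\nabla u|^2&=(1+\theta_0)^2+M(\cos\theta+\zeta\sin\theta)^2+|\theta_\perp|^2+\sin^2\theta\,(|b|^2+|B|^2),\\
\mathcal N&=2(1-\rho)\theta_0+2MK\zeta+2K\theta_0\zeta+(M-1)h^2\zeta^2-h^2
-\frac{2K\theta_\perp\cdot b+h^2\tr B^2}{M}.
\end{align*}
Subtracting and using \eqref{rel}, we obtain
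\begin{equation}\label{square}
|\nabla u|^2-m+P(\theta)-\mathcal N=(\theta_0-K\zeta+\rho)^2+\mathcal R,
\end{equation}
where
\[
\mathcal R=|\theta_\perp|^2+\frac{2K}M\theta_\perp\cdot b+\sin^2\theta\,|b|^2+\sin^2\theta\,|B|^2+\frac{h^2}M\tr B^2 .
\]
By \eqref{rel}, $K^2$ and $h^2$ are at most $M\sin^2\theta$. Hence $\mathcal R\geq0$, and we conclude by taking mean values.
\end{proof}

Until the end of the proof of Theorem \ref{main} we assume $n\geq9$, and we set
\[
v=u-x,\qquad d=\|\theta\|.
\]
Since $|v|^2=2(1-\cos\theta)$, Lemmas \ref{ode} and \ref{null} give
\begin{equation}\label{sphere}
\mathcal D:=\|\nabla u\|^2-m+(m-2)d^2\geq\frac{m-2}{150}\av{|v|^4}.
\end{equation}
If $u\in\mathcal A_p$ with $p\geq2$, this applies to $u(t,\cdot)$ for almost every $t$. Moreover $|\theta_t|\leq|u_t|$. So $d(t)$ is locally absolutely continuous, $d(0)=0$, and almost everywhere
\begin{equation}\label{speed}
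d\,|\dot d|\leq\av{\theta|u_t|},\qquad |\dot d|\leq\|u_t\| .
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{main} for $p=2$]
Necessity is Lemma \ref{nec}. Assume (H), and let $u$ have finite energy. Here $c=m-2$, so \eqref{sphere} and \eqref{speed} give $m(\E-1)\geq\dot d^2-cd^2$, with strict inequality where $d>0$. By \eqref{cyl} and \eqref{hardy}, $E_{2,f}(u)\geq E_{2,f}(u_0)$. Equality forces $d=0$ almost everywhere on $\{w>0\}$.
\end{proof}

For $p>2$ we must lower the constant $m-2$ to $m-p$. We first show that $\mathcal D$ controls $v$ up to a conformal field. Write
\[
v=V+z,\qquad V=a-(a\cdot x)x=\nabla(a\cdot x),
\]
where $V$ is the orthogonal projection of $v$ in $L^2$ onto the fields of this form, $a\in\mathbb R^n$. Put
\[
Q=\|z\|^2+\frac1m\|\nabla z\|^2 .
\]
Below, $C$ denotes universal constants; in particular they do not depend on $n$ or $p$. We have
\begin{equation}\label{V}
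\frac mn|a|^2=\|V\|^2\leq\|v\|^2\leq d^2,\qquad |V|\leq|a|,\qquad|\nabla V|\leq\sqrt m\,|a| .
\end{equation}
The functions $|V|$ and $|\nabla V|$ are even in $x$. From $|v|^2=-2x\cdot v=-2x\cdot z$, $\theta\leq\frac\pi2|v|$ and $0\leq\theta^2-|v|^2\leq\theta^4$, we get
\begin{equation}\label{z}
\theta^2\leq C|z|,\qquad d^4\leq CQ,\qquad d^2-\|V\|^2\leq CQ .
\end{equation}
Finally, $-\Delta x=mx$. So for every Lipschitz function $\ell$, integration by parts gives
\begin{equation}\label{ibp}
\av{\ell(|\nabla u|^2-m)}=\av{\ell(|\nabla v|^2-m|v|^2)}-2\av{\nabla\ell\cdot v}.
\end{equation}

\begin{lem}\label{gap}
There is a universal $\varepsilon\in(0,1)$ such that $\mathcal D\geq\varepsilon mQ$.
\end{lem}

\begin{proof}
We have $(-\Delta-2)V=-2m(a\cdot x)x$. By \eqref{ibp} with $\ell=1$,
\[
\mathcal D\geq\|\nabla v\|^2-2\|v\|^2=\|\nabla z\|^2-2\|z\|^2+2m\av{(a\cdot x)|v|^2}.
\]
By parity, $|\av{(a\cdot x)|v|^2}|=|\av{(a\cdot x)\,z\cdot(v+V)}|\leq C\|v\|^2\|z\|$. The orthogonality defining $z$ says that $\av z=\av{(x\cdot z)x}$, so $|\av z|\leq\|v\|^2/2$. By Poincar\'e's inequality, $\|\nabla z\|^2\geq m\|z\|^2-m\|v\|^4/4$. We apply this to three quarters of $\|\nabla z\|^2$ and find
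\[
\mathcal D\geq\frac m4Q-Cm\|v\|^2\|z\|-Cm\|v\|^4\geq\frac m8Q-Cm\|v\|^4 .
\]
By \eqref{sphere}, $m\|v\|^4\leq200\,\mathcal D$. The lemma follows.
\end{proof}

Let now $\kappa=p-2\in(0,\gamma n]$. We take $\gamma$ small, so that in particular $\kappa\leq m/4$ and $c\geq m/2$. The exponent conjugate to $p/2$ is $q=1+2/\kappa$. We set
\[
\Gamma(\mu)=\frac{\mu^q-1}{q}-(\mu-1),\qquad\text{so that}\quad \Gamma(1)=\Gamma'(1)=0,\quad\Gamma''(\mu)=\frac2\kappa\mu^{2/\kappa-1}.
\]
On any interval $1/2\leq\mu\leq1+C\kappa$ the quantity $\mu^{2/\kappa}$ is universally bounded, and so
\begin{equation}\label{Gamma}
\Gamma(\mu)\leq\frac C\kappa(\mu-1)^2,\qquad|\Gamma^{(4)}(\mu)|\leq C(\kappa^{-1}+\kappa^{-3}).
\end{equation}

\begin{lem}\label{holder}
Let $\gamma$ be small enough and $u\in\mathcal A_p$. For almost every $t$ such that $0<pd^2\leq9$,
\[
m(\E^{2/p}-1)\geq\frac{\dot d^2}{1+\beta}-cd^2+\frac\varepsilon8m\delta^2-C\kappa^2d^4,
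\]
where $\delta=\min(d,\sqrt Q)$, $\beta=C_1\big(\kappa\delta/\sqrt m+\kappa^2d^2/m\big)$, and $C_1$ is universal.
\end{lem}

\begin{proof}
If $Q\geq d^2$, then Jensen's inequality, \eqref{speed} and Lemma \ref{gap} bound the left side from below by $\dot d^2-cd^2+(\varepsilon m-\kappa)d^2$, which is enough. So we assume $\delta^2=Q<d^2$.

Let $\ell$ be the function $-\kappa\,a\cdot x$ truncated at the levels $\pm\varepsilon/2$. It is odd, and by \eqref{V},
\[
|\ell|\leq C\kappa,\qquad\|\ell\|^2\leq\frac{\kappa^2\|V\|^2}{m},\qquad\av{\ell^4}\leq\frac{C\kappa^4d^4}{m^2}.
\]
Put $W=1+\ell$ and $N=\av{W^q}^{1/q}\geq1$. By H\"older's inequality,
\begin{equation}\label{H1}
mN\,\E^{2/p}\geq\av{W|u_t|^2}+\av{W|\nabla u|^2}.
\end{equation}
We estimate $N$ and the two terms on the right.

\emph{The norm.} We have $N-1\leq(N^q-1)/q=\av{\Gamma(W)}$. By \eqref{Gamma} and \eqref{z},
\begin{equation}\label{N1}
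N-1\leq C\kappa d^2/m\leq C\kappa\delta/m\leq1 .
\end{equation}
Since $\av{\ell^3}=0$, Taylor's formula with fourth-order remainder also gives
\begin{equation}\label{N2}
m(N-1)\leq\kappa\|V\|^2+C(\kappa^3+\kappa)d^4/m\leq\kappa\|V\|^2+C\kappa^2d^4+C\kappa\delta^2 .
\end{equation}

\emph{The tangential term.} Insert $v=V+z$ in \eqref{ibp}. The terms quadratic in $V$ vanish by parity, so
\[
\av{\ell(|\nabla v|^2-m|v|^2)}\geq-\frac\varepsilon2m\delta^2-4m|a|\,\|\ell\|\,\delta\geq-\frac\varepsilon2m\delta^2-C\sqrt m\,\kappa d^2\delta .
\]
The set $\Omega=\{\kappa|a\cdot x|>\varepsilon/2\}$ has normalized measure at most $C\kappa^2d^2/m$, by Chebyshev's inequality. Therefore
\begin{align*}
-2\av{\nabla\ell\cdot v}&=2\kappa\|V\|^2-2\kappa\av{\mathbf 1_\Omega(|V|^2+V\cdot z)}\\
&\geq2\kappa\|V\|^2-C\kappa^2d^4-C\sqrt m\,\kappa d^2\delta .
\end{align*}
We add these two estimates to Lemma \ref{gap}, subtract \eqref{N2}, and use the last inequality of \eqref{z}. For small $\gamma$ this gives
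\begin{align}
\av{W|\nabla u|^2}-mN&\geq-cd^2+\Big(\frac\varepsilon2m-C\kappa\Big)\delta^2-C\sqrt m\,\kappa d^2\delta-C\kappa^2d^4\nonumber\\
&\geq-cd^2+\frac\varepsilon4m\delta^2-C\kappa^2d^4 .\label{H2}
\end{align}

\emph{The radial term.} Multiply $\Delta x_1^2=2-2nx_1^2$ by $|z|^2$ and integrate. We get $n\|x_1z\|^2\leq\|z\|^2+2\|x_1z\|\,\|\nabla z\|$, hence $n\|x_1z\|^2\leq4Q$. The same holds in the direction of $a$, so
\[
\|\ell z\|\leq C\kappa d\delta/\sqrt m .
\]
By parity and \eqref{z},
\[
|\av{\ell\theta^2}|\leq|\av{\ell\,z\cdot(v+V)}|+\av{|\ell|\theta^4}\leq Cd\,\|\ell z\| .
\]
Also $\av{\ell^2\theta^2}\leq C(|a|^2\|\ell\|^2+\|\ell z\|^2)\leq C\kappa^2d^4/m$, because $\delta\leq d$. Since $1/W\leq1-\ell+2\ell^2$, these bounds and \eqref{N1} give $N\av{\theta^2/W}\leq(1+\beta)d^2$ for a suitable $C_1$. By \eqref{speed} and the Cauchy--Schwarz inequality,
\begin{equation}\label{H3}
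\frac1N\av{W|u_t|^2}\geq\frac{\dot d^2}{1+\beta}.
\end{equation}
The lemma follows from \eqref{H1}, \eqref{H2}, \eqref{H3} and $1\leq N\leq2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main} for $p>2$]
We absorb the errors of Lemma \ref{holder} by applying (H) to a nonlinear function of $d$. Let $\eta\in(0,1/100)$ be a constant to be chosen, and put
\[
s=d_*-\eta\kappa d_*^3,\qquad d_*=\min(d,3/\sqrt p).
\]
We claim that, almost everywhere,
\begin{equation}\label{key}
\mathcal Z:=\frac{2m}p(\E-1)-\dot s^2+cs^2\geq0,\qquad\text{with strict inequality where }d>0 .
\end{equation}
As for $p=2$, the theorem then follows from \eqref{cyl}, \eqref{hardy} and Lemma \ref{nec}.

Almost everywhere on $\{d=0\}$ we have $\E\geq1$ and $s=\dot s=0$. Almost everywhere on $\{pd^2\geq9\}$ we have $\dot s=0$ and $s^2>4/p$, so $cs^2>2m/p$. In both cases \eqref{key} holds.

Suppose that $0<pd^2<9$. Set $\tau=\eta\kappa d^2\leq9\eta$ and $\mu=(1+\beta)(1-3\tau)^2$. Then
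\[
\dot s^2=\frac{\mu\,\dot d^2}{1+\beta},\qquad s^2-\mu d^2\geq(4\tau-8\tau^2-\beta)d^2\geq(2\tau-\beta)d^2 .
\]
Moreover $\beta\leq C\kappa$ and $\beta\leq C\sqrt\gamma\leq1$. So $1/2\leq\mu\leq2$, and \eqref{Gamma} gives $\Gamma(\mu)\leq C(\beta^2+\tau^2)/\kappa$. Young's inequality reads
\[
\frac2p(\E-1)\geq\mu(\E^{2/p}-1)-\Gamma(\mu).
\]
With Lemma \ref{holder} and $m/2\leq c\leq m$, it yields
\[
\mathcal Z\geq m\tau d^2-m\beta d^2+\frac\varepsilon{16}m\delta^2-C\kappa^2d^4-\frac{Cm}\kappa(\beta^2+\tau^2).
\]
By the definition of $\beta$,
\[
m\beta d^2\leq\frac\varepsilon{32}m\delta^2+C\kappa^2d^4,\qquad\frac m\kappa\beta^2\leq C\kappa\delta^2+C\kappa^2d^4 .
\]
For small $\gamma$ the total coefficient of $\delta^2$ is non-negative, and so
\[
\mathcal Z\geq(\eta-C\eta^2-C\gamma)\,m\kappa d^4 .
\]
Here $C$ does not depend on $\eta$ or $\gamma$. We choose first $\eta$ and then $\gamma$ so that the factor in parentheses is positive. This proves \eqref{key}.
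\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{mono}]
(i) We compare $u$ with its homogeneous extensions, as in the proof of the monotonicity formula \cite{SU}. Let $u\in\mathcal A_p$ with $E_{p,fg}(u)<\infty$, and let $w$ be associated with $f$. For $\lambda>0$, the set $\{t:g(e^{-t})>\lambda\}$ is an interval with endpoints $0$ and $T_\lambda\in[0,\infty]$, on which $w\E$ is integrable. For $T\leq T_\lambda$ put
\[
J(T)=\int_0^Tw(\E-1)\,dt,\qquad\Lambda(T)=\int_T^\infty w\,dt .
\]
For almost every $T$, the map $u^T(t,x)=u(\min(t,T),x)$ belongs to $\mathcal A_p$. Hence
\begin{equation}\label{trunc}
0\leq\frac{E_{p,f}(u^T)-E_{p,f}(u_0)}{m^{p/2}|\Sp^m|}\leq J(T)+\Lambda(T)(\E(T)-1).
\end{equation}
As long as $\Lambda>0$, it follows that $(J/\Lambda)'=w\,(J+\Lambda(\E-1))/\Lambda^2\geq0$. Once $\Lambda$ vanishes, $J$ is constant. So $J\geq0$ on $[0,T_\lambda]$, and by Fubini's theorem
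\[
\int_0^\infty g(e^{-t})\,w\,(\E-1)\,dt=\int_0^\infty J(T_\lambda)\,d\lambda\geq0 .
\]

(ii) The map $u_0$ minimizes $E_{p,1}$. For $p>1$ this is Li's theorem, and for $p=1$ it follows by integrating $\sqrt{n-1}\,|\nabla u|\geq\dv u$ over $\Bn$. So (i) applies with $f=1$.

If $p>1$ and $u$ minimizes $E_{p,g}$, then $J(T_\lambda)=0$ for almost every $\lambda$. If $T_\lambda=\infty$ for such a $\lambda$, then $u$ minimizes $E_{p,1}$. Otherwise $J$ vanishes on $[0,T_\lambda]$, because $J/\Lambda$ is monotone. Then \eqref{trunc} shows that $u^T$ minimizes $E_{p,1}$ for almost every $T<T_\lambda$. In both cases the uniqueness in Li's theorem gives $u=u_0$ for $t<T_\lambda$. Let $\lambda\to0$.
\end{proof}

\section{The energy of some axially symmetric families of maps}

In this section we prove Theorem \ref{neg}. If $n-1\leq p<n$, then (H) holds for every weight, and we argue as in \cite{B1}. Fix $a\in\Bn\setminus\{0\}$, and let $u_a$ be the projection of $\Bn$ onto its boundary along the half-lines issued from $a$. Its gradient is bounded by a multiple of the inverse distance to $a$. As $\alpha$ decreases to $p-n$, the energy $E_{p,r^\alpha}(u_a)$ stays bounded, whereas $E_{p,r^\alpha}(u_0)\to\infty$. We may therefore assume $c>0$.

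\begin{lem}\label{test}
Let $T>0$ with $cT^2<1$. Let $u\in\mathcal A_p$ be independent of $t$ for $t\geq T$, and let $\E_\infty$ be the value of $\E$ for $t>T$. If
\begin{equation}\label{crit}
cT\int_0^T(\E-1)\,dt<(1-cT^2)(1-\E_\infty),
\end{equation}
then some positive weight satisfies {\rm(H)} and $E_{p,f}(u)<E_{p,f}(u_0)$.
\end{lem}

\begin{proof}
Take $w=1$ on $(0,T)$ and $w=\Lambda ke^{-k(t-T)}$ on $(T,\infty)$. The integral in \eqref{cyl} equals $\int_0^T(\E-1)\,dt-\Lambda(1-\E_\infty)$. It is negative if $\Lambda$ is slightly smaller than $(1-cT^2)/(cT)$. Choose $\nu>0$ such that $c(T^2+(1+\nu)\Lambda T)\leq1$. If $\varphi(0)=0$, then $\varphi^2\leq T\int_0^T\dot\varphi^2$ on $[0,T]$. The classical Hardy inequality gives $\int_T^\infty w(\varphi-\varphi(T))^2\leq4k^{-2}\int_T^\infty w\dot\varphi^2$. Hence
\[
\int_0^\infty w\varphi^2\leq\big(T^2+(1+\nu)\Lambda T\big)\int_0^T\dot\varphi^2+\frac{4(1+1/\nu)}{k^2}\int_T^\infty w\dot\varphi^2 ,
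\]
and \eqref{hardy} holds for large $k$.
\end{proof}

We also need a bound on the function $G$ of \eqref{G}. It is the spherical mean of the $p$-th power of the Poisson kernel of hyperbolic $n$-space, so it satisfies $-(G'\sinh^m\sigma)'=pc\,G\sinh^m\sigma$. Thus $G$ decreases for $\sigma>0$, and
\[
-G'(\sigma)\sinh^m\sigma\geq pc\,G(\sigma)\int_0^\sigma\sinh^m\geq pc\,G(\sigma)\frac{\sinh^n\sigma}{n\cosh\sigma}.
\]
Integrating, we obtain
\begin{equation}\label{Gbound}
G(\sigma)\leq(\cosh\sigma)^{-pc/n}.
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{neg}(i)]
Take $u=\Phi_{\min(t/T,1)}$ and let $T\to0$. The left side of \eqref{crit} is $O(T^{2-p})$, and the right side tends to $1-G(1)>0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{neg}(ii)]
Here $c=M-1>0$, so $2\leq M\leq6$. We first show that
\begin{equation}\label{Pbig}
P(\theta)>c\,\theta^2\qquad\text{for small }\theta>0 .
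\end{equation}
Put $S=\sin^2\theta$. Equation \eqref{rho} gives $\rho=\rho_1S+\rho_2S^2+O(S^3)$, where
\[
\rho_1=\frac{2M}{M+3},\qquad(M+5)\rho_2=2\rho_1+\Big(1-\frac2M\Big)\rho_1^2 .
\]
Moreover $d(h^2)/dS=(1-\rho/M)^{-1}$ and $\theta^2=S+\frac13S^2+\frac8{45}S^3+O(S^4)$. Hence
\[
P-c\,\theta^2=\Big(\rho_1^2-\frac{\rho_1}{2M}-\frac{M-1}3\Big)S^2+O(S^3)=\frac{M(M-1)(6-M)}{3(M+3)^2}S^2+O(S^3).
\]
This proves \eqref{Pbig} for $M\leq5$. For $M=6$, that is $n=8$, we have $\rho_1=\frac43$, $\rho_2=\frac{104}{297}$ and $h^2=S+\frac19S^2+\frac{32}{891}S^3+O(S^4)$. So
\[
P-5\theta^2=\Big(\frac{832}{891}-\frac{32}{891}-\frac89\Big)S^3+O(S^4)=\frac8{891}S^3+O(S^4),
\]
and \eqref{Pbig} holds again.

Next we find a map for which Lemma \ref{null} is an equality. In the coordinates $x=(\cos\phi,\omega\sin\phi)$, $0\leq\phi\leq\pi$, let $U$ be given by $\phi\mapsto\phi+\theta(\phi)$, with $\theta\geq0$ small. Then $\xi=\partial_\phi$, $\zeta=\cot\phi$ and $\mathcal R=0$. The right side of \eqref{square} vanishes if
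\[
\theta'=K(\theta)\cot\phi-\rho(\theta).
\]
Write $K=\theta+\theta^3k_1(\theta)$ and $\rho=\theta^2k_2(\theta)$, with $k_1,k_2$ smooth, and put $\theta=\psi\sin\phi$. The equation becomes
\[
\psi'=\psi^3\sin\phi\cos\phi\;k_1(\psi\sin\phi)-\psi^2\sin\phi\;k_2(\psi\sin\phi).
\]
It is regular on $[0,\pi]$ and has the solution $0$, so it has arbitrarily small positive solutions on $[0,\pi]$. For such a solution $U$ is Lipschitz, and \eqref{square} and \eqref{Pbig} give
\[
m-\|\nabla U\|^2=\av{P(\theta)}>c\av{\theta^2}.
\]
Let $u$ be given by $\phi\mapsto\phi+\min(t/T,1)\,\theta(\phi)$. As $T\to0$, the two sides of \eqref{crit} tend to $c\av{\theta^2}/m$ and $\av{P(\theta)}/m$. So Lemma \ref{test} applies for small $T$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{neg}(iii)]
We check \eqref{crit} in the limit $(n-p)/n=(c+1)/n\to0$, with $c>0$. In this limit $m\to\infty$ and $p/m\to1$. Set $T=(m(c+1))^{-1/4}$, so that $mT^2\to\infty$ and $(c+1)T^2\to0$.

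Fix a smooth non-decreasing function $\chi$, equal to $0$ near $0$ and to $3$ on $[1,\infty)$. Put $\sigma(t)=T\chi(t/T)$ and $A=(1+\dot\sigma^2)^{-1/2}$. In the coordinates of Lemma \ref{nec}, let $u$ be given by
\[
y\longmapsto Y=A(t)\,(y-\sigma(t)).
\]
It is the identity at $t=0$ and equals $\Phi_{3T}$ for $t\geq T$. With $I(k)=\int_{\mathbb R}\cosh^{-k}y\,dy$, we have
\[
\E=\frac1{I(m)}\int_{\mathbb R}\frac1{\cosh^cy\,\cosh^pY}\Big(1+\frac{A^2-1+Y_t^2\cosh^{-2}y}m\Big)^{p/2}dy .
\]
Now $Y_t=bY-A\dot\sigma$, where $b=\dot A/A=O(1/T)$. Hence $\nu=\sup|b|/\sqrt m$ tends to $0$. Since $A^2(1+\dot\sigma^2)=1$,
\[
A^2-1+Y_t^2\leq b^2Y^2+2|bY|\leq\nu+2\nu mY^2 .
\]
By the convexity of $\log\cosh$, we have $1+2\nu Y^2\leq\cosh^2(\sqrt{2\nu}\,Y)\leq(\cosh Y)^{2\sqrt{2\nu}}$. As $I(k)\sim\sqrt{2\pi/k}$ for large $k$, we obtain, uniformly in $t$,
\[
\E\leq\frac{e^{\nu/2}\,I\big(p(1-\sqrt{2\nu})\big)}{A\,I(m)}=(1+o(1))\sqrt{1+\dot\sigma^2}.
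\]
In particular $u$ has finite $p$-energy. It is bounded and smooth away from a line, so it belongs to $\mathcal A_p$.

Since $\sqrt{1+\dot\sigma^2}\leq1+\dot\sigma$, the left side of \eqref{crit} is at most $(3+o(1))\,cT^2$. By \eqref{Gbound} with $\sigma=3T$, the right side is at least $(\frac92+o(1))\,cT^2$. So \eqref{crit} holds as soon as $(n-p)/n$ is at most a suitable universal constant $\gamma'$.
\end{proof}

\end{document}
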